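\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rema}{Remark}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\an}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\cala}{\mathcal A}
\newcommand{\calb}{\mathcal B}
\newcommand{\call}{\mathcal L}
\newcommand{\calm}{\mathcal M}
\newcommand{\calo}{\mathcal O}
\newcommand{\calp}{\mathcal P}
\newcommand{\calz}{\mathcal Z}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\step}[1]{\smallskip\noindent{\sl Step #1.}\ }
\newcommand{\note}[1]{\smallskip\noindent{\sl #1.}\ }
\renewcommand{\le}{\leqslant}
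\renewcommand{\ge}{\geqslant}

\title[Straightening in the non-linear Levi theorem]{Straightening the Curves in the\\ Non-Linear Levi Extension Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Meromorphic function, analytic disk, Levi's theorem, Banach analytic set.}
\subjclass[2020]{Primary 32D15, Secondary 32A20, 32K05}

\begin{document}

\begin{abstract}
Let a meromorphic function on a ring domain in $\cc^2$ extend, with a bounded number of poles, along a sequence of graphs which meet their limit in at most $N$ points. We prove that after one explicit, possibly ramified, change of the vertical variable the function is meromorphic on a bidisk and all but finitely many of the graphs lift to this bidisk. The Banach analytic set of curves along which the function extends is therefore, near the limit, a smooth manifold of codimension at most $N$. This strengthens the non-linear Levi theorem of Ivashkovich, settles a question left open by him, and gives the sharp order of the pinches of the domain of extension.
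\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}
We write $\Delta_r=\{|\lambda|<r\}$ and $\Delta=\Delta_1$. Fix $0<\eps<1$ and consider in $\cc^2_{\lambda,z}$ the ring domain
\[
R=\an\times\Delta,\qquad \an=\{1-\eps<|\lambda|<1+\eps\}.
\]
Let $\calb$ be the open unit ball of $H^\infty(\Delta_{1+\eps})$. For a meromorphic function $f$ on $R$ denote by $\calz_M(f)$ the set of those $\phi\in\calb$ for which $f(\lambda,\phi(\lambda))$ is a well defined meromorphic function on $\an$ and extends meromorphically to $\Delta_{1+\eps}$ with at most $M$ poles in $\Delta$. Zeroes and poles are always counted with multiplicities. A sequence $\phi_k\to\phi_0$ in $\calb$ is a {\sl test sequence of order $N$} if each $\phi_k-\phi_0$ has at most $N$ zeroes in $\Delta$. The graph of $\phi_k$ is denoted by $C_k$. Up to a decrease of $\eps$ this covers the test sequences of \cite{Iv}.

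The main theorem of Ivashkovich \cite{Iv} states that if $\calz_M(f)$ contains a test sequence, then $f$ extends along some infinite dimensional family of graphs, and to a neighborhood of $C_0$ which is pinched at finitely many points. The family is not identified there, and \cite[\S4.3]{Iv} leaves open whether it contains any of the given curves $C_k$. We determine all the curves near $C_0$ along which $f$ extends with a given bound on the number of poles.

\begin{thm}\label{main}
Let $f$ be meromorphic on $R$ and let $\calz_M(f)$ contain a test sequence $\phi_k\to\phi_0$ of order $N$. Then there exist $\delta>0$ and a holomorphic family $\{P_t\}_{|t|<\delta}$ of monic polynomials of some degree $0\le e\le N$, the zeroes of $P_0$ lying in $\bar\Delta_{1-\eps}$, such that
\begin{equation}\label{Phi}
\Phi(\lambda,t)=\phi_0(\lambda)+t\,P_t(\lambda)
\end{equation}
has the following properties.

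\smallskip
{\rm i)} The function $F(\lambda,t)=f(\lambda,\Phi(\lambda,t))$ extends meromorphically from $\an\times\Delta_\delta$ to the bidisk $\Delta_{1+\eps}\times\Delta_\delta$.

{\rm ii)} The map $\psi\mapsto\Phi(\cdot,\psi(\cdot))$ imbeds the ball $\{\|\psi\|<\delta\}$ of $H^\infty(\Delta_{1+\eps})$ onto a complex submanifold $\cala\subset\calb$ of codimension $e$.

{\rm iii)} For every $M'$ there is a neighborhood $U$ of $\phi_0$ with $\calz_{M'}(f)\cap U\subset\cala$. In particular $\phi_k\in\cala$ for all large $k$.
\end{thm}

Conversely, if (i) holds for some $\Phi$ of the form \eqref{Phi} and $0\ne t_k\to0$, then for large $k$ the functions $\Phi(\cdot,t_k)$ form a test sequence in some $\calz_M(f)$. So every instance of the non-linear Levi theorem comes from the classical one, for the horizontal disks $\{t=t_k\}$, by a substitution \eqref{Phi}. Note also that no bound on the zeroes of $\phi-\phi_0$ is imposed in (iii).

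\begin{corol}\label{smooth}
Assume the hypotheses of Theorem \ref{main}.

{\rm a)} If $C_0\cap R$ is not a polar curve of $f$, then for every sufficiently large $M'$ the set $\calz_{M'}(f)$ coincides with $\cala$ near $\phi_0$.

{\rm b)} If $f$ is holomorphic and $M=0$, then near $\phi_0$ the set $\calz_0(f)$ is a complex submanifold of codimension at most $N$.
\end{corol}

\subsection{Pinches, general position and the test condition}
The polynomial $P_0$ controls the domain of single valued extension.

\begin{corol}\label{pinch}
Under the hypotheses of Theorem \ref{main} the function $f(\lambda,\phi_0+P_0^2w)$ is meromorphic on $\Delta_{1+\eps}\times\Delta_c$ for some $c>0$. Thus $f$ extends to the pinched domain
\[
\{|z-\phi_0(\lambda)|<c\,|P_0(\lambda)|^2\}.
\]
If $a$ is a zero of $P_0$ of order $e_a$, then every neighborhood of $a$ contains at least $e_a$ zeroes of $\phi_k-\phi_0$ for all large $k$.
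\end{corol}

The exponent $2$ is sharp, see Example \ref{envelope}. Our next statement names the two possible causes of a pinch: a common point of the curves, or a common envelope.

\begin{corol}\label{genpos}
Assume the hypotheses of Theorem \ref{main}.

{\rm a)} If $e=0$, then $f$ extends meromorphically to $\Delta_{1+\eps}\times\Delta$.

{\rm b)} If $e>0$, then there are a point $o\in C_0$ and a germ $\Gamma$ of a complex curve at $o$ such that for all large $k$ the curve $C_k$ passes through $o$ or is tangent to $\Gamma$ at a point $o_k$, where $o_k\to o$.

{\rm c)} If a point $o\in C_0$ is missed by infinitely many $C_k$, then the extension of $f$ is a root of a non-zero polynomial whose coefficients are holomorphic near $o$.
\end{corol}

Finally, the bound on the number of zeroes cannot be traded for a weaker condition which passes to subsequences. This was known to fail for $\phi_k=(2\lambda/3)^k$, see \cite[Example 1]{Iv}, and we show that it always fails.

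\begin{thm}\label{sharp}
Let $\phi_k\to\phi_0$ in $\calb$, $\phi_k\neq\phi_0$, and let the number of zeroes of $\phi_k-\phi_0$ in $\bar\Delta_\rho$ be unbounded for some $\rho<1-\eps$. Then there is a holomorphic function $f$ on $\an\times\cc$ such that $\calz_0(f)$ contains a subsequence of $\{\phi_k\}$, while $f$ does not extend meromorphically across any point $(a,\phi_0(a))$ with $|a|=1-\eps$.
\end{thm}

\begin{rema}
In Theorem \ref{main} zeroes and poles may be counted in any disk $\Delta_s$ with $1-\eps<s<1+\eps$, with the same proof. The two theorems thus leave aside only the sequences whose zeroes crowd at the inner circle of $\an$. The bound on the poles is needed already for horizontal disks, see \cite[Example 2]{Iv}.
\end{rema}

\subsection{Structure of the paper, notes}
{\sl 1.} For horizontal disks the extension theorem is due to Hartogs \cite{Ht} and Levi \cite{Lv}, see also \cite{Si}. Complex lines were treated by Dinh \cite{Dh} by means of the boundary problem in projective space. Test sequences and pinched domains were introduced in \cite{Iv}, which is the closest earlier work. Corollaries \ref{pinch} and \ref{genpos}(a) contain the bidisk extension obtained there for sequences in general position.

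\note{2} In section \ref{PINCH} we extend $f$ to some pinched domain. Step 1 there is the argument of \cite{Iv}. The rest has to be done anew, because the inductive estimate in the proof of \cite[Theorem 1]{Iv} (we refer to the arXiv version) is not correct. It bounds the number of poles of the $n$-th Taylor coefficient of $f$ by $nN+M$, whereas in Example \ref{envelope} one has $M=0$ and $(2n-1)N$ poles. No result of \cite{Iv} is used in our proofs.

\note{3} Section \ref{ALG} is the core of the paper. We show that at a pinch $f$ becomes algebraic over the local ring once the common zeroes of the $\phi_k$ are blown up. A dimension count yields a formal equation, and the rank theorem of Gabrielov \cite{Ga,BCR} yields a convergent one.

\note{4} In section \ref{STR} the surface given by this equation is made smooth, and Theorem \ref{main} and its corollaries are proved. The blow-ups along a section are modeled on N\'eron's smoothening process \cite[Chapter 3]{BLR}. The reduction to finite dimension in Lemma \ref{regular} is borrowed from Drinfeld's proof \cite{Dr} of the theorem of Grinberg and Kazhdan \cite{GK}. Section \ref{EXMP} contains Example \ref{envelope} and the proof of Theorem \ref{sharp}.

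\section{Extension to a Pinched Domain}\label{PINCH}

\subsection{Normalizations}
From here to the end of the proof of Theorem \ref{main} we assume its hypotheses. Replacing $z$ by $z-\phi_0(\lambda)$ we make $\phi_0=0$. Multiplying $f$ by a power of $z$ we arrange that $\{z=0\}$ is not a polar curve. This can only enlarge the sets $\calz_M(f)$ and has no effect on (i).

Call a sequence $\phi_k\to0$, $\phi_k\ne0$, {\sl admissible} if it is contained in some $\calz_M(f)$. The extension of $f(\lambda,\phi_k(\lambda))$ will be denoted by $g_k$. In estimates, $C$ and $O(\cdot)$ refer to constants independent of $k$.

\subsection{Linear growth of the poles}

\begin{prop}\label{linear}
There exist $s\in(1-\eps,1)$, an integer $L$ and a polynomial $S$ with zeroes in $\Delta_s$ such that $S^Mf(\lambda,S^Lw)$ extends holomorphically from a neighborhood of $\partial\Delta_s\times\{0\}$ to a neighborhood of $\bar\Delta_s\times\{0\}$.
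\end{prop}

\begin{proof}
Pass to a subsequence of the test sequence along which the zeroes of $\phi_k$ and the poles of $g_k$ in $\Delta$ are constant in number and converge. Choose $1-\eps<s<s'<1$ so that the annulus $\{s\le|\lambda|\le s'\}$ contains none of the limits and $f$ is holomorphic near $\{s\le|\lambda|\le s',\ z=0\}$. Let $\Sigma'$ be the set of the limits which lie in $\Delta_s$. Let $p_k$ and $q_k$ be the monic polynomials whose roots are, respectively, the zeroes of $\phi_k$ and the poles of $g_k$ in $\Delta_s$.

For large $k$ we have $\phi_k=p_ku_k$, where $u_k$ has no zeroes in $\bar\Delta_{s'}$ and tends to $0$ uniformly there. Set $\eps_k=\max_{\bar\Delta_s}|u_k|$. Harnack's inequality for $-\log|u_k|$ gives a constant $\kappa$ with
\begin{equation}\label{harnack}
\eps_k^{\kappa}\le|u_k|\le\eps_k\qquad\text{on }\bar\Delta_s.
\end{equation}
Near $\partial\Delta_s\times\{0\}$ write $f=\sum A_n(\lambda)z^n$. Then $|A_n|\le C^{n+1}$ on $\partial\Delta_s$.

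\step{1} {\it Every $A_n$ extends meromorphically to $\Delta_s$, with poles in $\Sigma'$.} Assume this for the indices $j<n$, and let $T$ be a polynomial with roots in $\Sigma'$ such that all $TA_j$, $j<n$, are holomorphic. The functions
\[
Tq_ku_k^{-n}\Big(g_k-\sum_{j<n}A_j\phi_k^j\Big)
\]
are holomorphic on $\bar\Delta_s$ and converge on $\partial\Delta_s$ to $Tqp^nA_n$, where $p=\lim p_k$ and $q=\lim q_k$. By the maximum principle this limit extends holomorphically to $\Delta_s$.

\step{2} {\it Fix $a\in\Sigma'$ and let $d_n\ge0$ be the order of the pole of $A_n$ at $a$. Then $d_n\le Ln+M$ for some $L$ and all $n$.} Label the roots of $p_k$ and $q_k$. After passing to a subsequence, for each root $\beta_k$ the ratio $\log|\beta_k-a|/\log\eps_k$ has a limit in $[0,\infty]$. Call the root {\sl fast} if this limit is positive and {\sl slow} otherwise. There is $\alpha>0$ such that $|\beta_k-a|\le\eps_k^\alpha$ for fast roots, while $|\beta_k-a|=\eps_k^{o(1)}$ for slow ones. Write accordingly $p_k=p_k'p_k''$ and $q_k=q_k'q_k''$, where the fast factors $p_k'$, $q_k'$ have degrees $N'\le N$, $M'\le M$. Take an integer $L$ with
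\[
\alpha(L-N)\ge\kappa+1.
\]

Suppose that $d_n>Ln+M$ for some $n$, and take the least such $n$. Then
\[
m:=d_n-1-nN'-M'\ge0,\qquad d_n-d_j\ge L(n-j)\quad\text{for }j<n.
\]
Let $T$ now be a polynomial with $T(a)\neq0$ which cancels the poles of $A_0,\dots,A_n$ other than $a$. On $\partial\Delta_s$ we have $u_k^{-n}(g_k-\sum_{j\le n}A_j\phi_k^j)=O(\eps_k)$. Multiply this by $(\lambda-a)^mTq_k$ and integrate. The term with $g_k$ is holomorphic in the disk and drops out, so that
\begin{equation}\label{res}
\sum_{j=0}^nI_j=O(\eps_k),\qquad I_j:=\Res_a\big[(\lambda-a)^mTq_kA_jp_k^ju_k^{j-n}\big].
\end{equation}
For $j<n$ compute $I_j$ on the circle $|\lambda-a|=\eps_k^\alpha$. There $|p_k|\le C\eps_k^{\alpha N'}$, $|q_k|\le C\eps_k^{\alpha M'}$ and $|A_j|\le C\eps_k^{-\alpha d_j}$. Together with \eqref{harnack} this gives $|I_j|\le C\eps_k^{\theta}$, where
\[
\theta=\alpha\big(d_n-d_j-(n-j)N'\big)-\kappa(n-j)\ge1.
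\]
For $j=n$ set $h_k=(\lambda-a)^{d_n}A_nTq_k''(p_k'')^n$. These functions are holomorphic and uniformly bounded on $\bar\Delta_s$, and $|h_k(a)|=\eps_k^{o(1)}$. Since $q_k'(p_k')^n=(\lambda-a)^{M'+nN'}+O(\eps_k^\alpha)$ on $\bar\Delta_s$, the choice of $m$ gives $I_n=h_k(a)+O(\eps_k^\alpha)$. This contradicts \eqref{res}.

\step{3} Take one $L$ for all $a\in\Sigma'$ and set $S=\prod_{a\in\Sigma'}(\lambda-a)$. The functions $S^{M+Ln}A_n$ are holomorphic on $\bar\Delta_s$, and by the maximum principle they are bounded by $C_1^{n+1}$. Hence $\sum S^{M+Ln}A_nw^n$ converges for small $w$.
\end{proof}

Put $\Sigma=\Sigma'\cap\bar\Delta_{1-\eps}$. By the identity theorem $f$ is now a single meromorphic function on a neighborhood of $(\Delta_{1+\eps}\setminus\Sigma)\times\{0\}$. The complement of small disks around the points of $\Sigma$ is connected. Hence for {\sl any} admissible sequence, any $a\in\Sigma$ and any small $r>0$,
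\begin{equation}\label{agree}
g_k(\lambda)=f(\lambda,\phi_k(\lambda))\quad\text{near }\{|\lambda-a|=r\}\text{ for all large }k.
\end{equation}

\section{Algebraicity at a Pinch}\label{ALG}

\subsection{The statement}
Fix $a\in\Sigma$ and shift $\lambda$ so that $a=0$. Set
\[
z_l=z/\lambda^l,\qquad \calo_l=\cc\{\lambda,z_l\},\qquad \calo_0\subset\calo_1\subset\calo_2\subset\cdots.
\]
An element of $\calo_l$ is a holomorphic function near $\{|\lambda|=r,\ z=0\}$ for every small $r>0$. Proposition \ref{linear} says that $\lambda^Mf\in\calo_L$. So there is a least $j\le L$ such that $f$ is algebraic over $\calo_j$.

\begin{prop}\label{descent}
For every admissible sequence $\ord_0\phi_k\ge j$ for all large $k$.
\end{prop}

We shall use the following case of Gabrielov's rank theorem, see \cite{Ga} and \cite[\S1.1]{BCR}.

\smallskip\noindent
{\it Let $\varphi:(\cc^m,0)\to(\cc^n,0)$ be a holomorphic germ of generic rank $n-1$. If $\hat Q\circ\varphi=0$ for a non-zero formal power series $\hat Q$, then $Q\circ\varphi=0$ for a non-zero convergent power series $Q$.}

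\subsection{Proof of Proposition \ref{descent}}
Suppose that $\ord_0\phi_k<j$ along a subsequence. We keep its notation, and let $M$ now bound the number of poles of its $g_k$.

\step{1} {\it The scale.} Write $\phi_k=\sum_nc_{k,n}\lambda^n$ and set
\[
\rho_k=\max_{n<j}|c_{k,n}|^{1/(j-n)}.
\]
Then $0<\rho_k\to0$, and uniformly in a punctured disk
\begin{equation}\label{exit}
|\phi_k(\lambda)/\lambda^j|\le\sum_{n=1}^j(\rho_k/|\lambda|)^n+o(1).
\end{equation}
Pass to a subsequence with the following two properties. First, under the substitution $\lambda=\rho_k\mu$ the functions $\phi_k/\lambda^j$ converge on $\cc^*$ to a non-zero polynomial $\zeta(\mu)$ in $1/\mu$ without constant term. Second, the limits
\[
\gamma_n=\lim\log|c_{k,n}|/\log\rho_k\in[j-n,\infty]
\]
exist for $n<j$. At least one of them is finite. Let $i<j$ be the least index with $\gamma_i<\infty$, and put $\gamma=\gamma_i$, $x=z_i$. We shall prove that $f$ is algebraic over $\calo_i$, contradicting the choice of $j$.

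\step{2} {\it Expansion of $g_k$ at this scale.} Let $Q\in\calo_j[X]$ be irreducible over $\Frac\calo_j$ with $Q(f)=0$. Write the product of its leading coefficient and its discriminant as $\lambda^{n}D(\lambda,z_j)$ with $D(0,\cdot)\not\equiv0$. Choose small $\delta_1$ and $r$ such that the coefficients of $Q$ are holomorphic for $|\lambda|\le r$, $|z_j|\le\delta_1$, and $D(0,z_j)\ne0$ for $0<|z_j|\le\delta_1$.

Take $b$ so large that $\zeta\neq0$ on $\{|\mu|=b\}$ and $\sum_{n=1}^jb^{-n}<\delta_1/2$. By \eqref{exit}, \eqref{agree} and analytic continuation,
\[
Q(\lambda,\phi_k/\lambda^j,g_k)=0\qquad\text{for }b\rho_k\le|\lambda|\le r
\]
and all large $k$. Take an annulus $W=\{\delta_2<|z_j|<\delta_1\}$, $\delta_2>0$, which contains $\zeta(\{|\mu|=b\})$. For small $\lambda\ne0$ and $z_j\in W$ the roots of $Q$ are simple and grow at most as a power of $1/|\lambda|$. Put $\nu=(\deg Q)!$ and substitute $\lambda=y^\nu$, $z_j=\tau^\nu$. The roots become single valued, and are given by convergent series belonging to the ring
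\[
\call=\calo(W')((y)),\qquad W'=\{\tau:\tau^\nu\in W\}.
\]
This ring is complete with respect to the order function $\omega=\frac1\nu\ord_y$. It contains $\cc[[\lambda,x]]$, with $\omega(\lambda)=1$ and $\omega(x)=j-i\ge1$.

On the circle $|\eta|=b^{1/\nu}$ the function $\phi_k/\lambda^j$, taken at $\lambda=\rho_k\eta^\nu$, has a holomorphic $\nu$-th root $\tau_k(\eta)$. We choose these roots to converge to a root $\tau_\infty(\eta)$ of $\zeta(\eta^\nu)$, which is not constant. After passing to a subsequence there is one root $\xi\in\call$ of $Q$ such that
\begin{equation}\label{root}
g_k(\rho_k\eta^\nu)=\xi\big(\rho_k^{1/\nu}\eta,\tau_k(\eta)\big)\qquad\text{for }|\eta|=b^{1/\nu}.
\end{equation}
Let $q_k$ be a polynomial of degree at most $M$ such that $q_kg_k$ is holomorphic on $\bar\Delta_r$, normalized by $\max_{|\lambda|=\rho_k}|q_k|=1$. Then $|q_k|\le C\rho_k^{-M}$ on $\bar\Delta_r$, and we may assume that $q_k(\rho_k\mu)\to q_\infty(\mu)\not\equiv0$.

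\step{3} {\it Laurent coefficients.} For a complex sequence $\beta=(\beta_k)$ put
\[
v(\beta)=\liminf\log|\beta_k|/\log\rho_k.
\]
The sequences with $v>-\infty$ form an algebra. Let $K$ be the completion, for the norm $e^{-v}$, of its quotient by the ideal $\{v=\infty\}$. Denote by $c_n\in K$ the class of $(c_{k,n})_k$, and put $c=c_i$. Then $v(c_n)\ge0$ for all $n$, $c_n=0$ for $n<i$, and $v(c\beta)=\gamma+v(\beta)$. So $K$ is a normed vector space over the complete field $\cc((c))$.

Fix an integer $d\ge\nu\gamma$. Let $\calp_0\subset\call$ be the $\cc[\lambda,\lambda^{-1},x]$-module generated by $1,\xi,\dots,\xi^d$, and let $\calp$ be its closure. For $h\in\calp_0$ substitute $x=\phi_k/\lambda^i$, $\xi=g_k$, and multiply by $q_k^d$. The result $h_k(\lambda)$ is holomorphic on $\bar\Delta_r\setminus\{0\}$, and by \eqref{root}
\begin{equation}\label{hk}
h_k(\rho_k\eta^\nu)=q_k(\rho_k\eta^\nu)^d\,h\big(\rho_k^{1/\nu}\eta,\tau_k(\eta)\big)\qquad\text{for }|\eta|=b^{1/\nu}.
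\end{equation}
In particular $h_k$ depends only on $h$. Let $[h]_n\in K$ be the class of the sequence of the $n$-th Laurent coefficients of the $h_k$. Cauchy's inequalities on the circles $|\lambda|=b\rho_k$ and $|\lambda|=r$ give
\begin{equation}\label{cauchy}
v([h]_n)\ge\omega(h)-n,\qquad v([h]_n)\ge-dM.
\end{equation}
By the first inequality the maps $h\mapsto[h]_n$ extend continuously to $\calp$. The inequalities \eqref{cauchy} persist there, and so do the rules
\begin{equation}\label{rules}
[\lambda h]_n=[h]_{n-1},\qquad [xh]_n=\sum_{m\ge0}c_{i+m}[h]_{n-m}.
\end{equation}
Define
\[
\calm=\{h\in\calp:[h]_n=0\text{ for all }n<0\},\qquad E:\calm\to K,\quad E(h)=[h]_0.
\]
The space $\calm$ is closed and contains $1,\xi,\dots,\xi^d$. By \eqref{rules} it is a $\cc[[\lambda,x]]$-module, $E(xh)=cE(h)$, and $\ker E=\lambda\calm$.

\step{4} {\it Put $\calm_\sigma=\{h\in\calm:\omega(h)\ge\sigma\}$. Then $\calm=\calm_{-dM}$, and}
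\begin{equation}\label{count}
\dim_\cc\calm/(\lambda\calm+\calm_\sigma)\le\nu(\sigma+dM+1)\qquad\text{for }\sigma\ge0.
\end{equation}
Let $\sigma\in\frac1\nu\mathbb Z$ and $h\in\calm_\sigma$. Denote by $h^{\sigma}(\tau)$ the coefficient of $y^{\nu\sigma}$ in $h$, and set
\[
\tilde h=q_\infty(\eta^\nu)^d\,\eta^{\nu\sigma}\,h^\sigma(\tau_\infty(\eta)).
\]
The map $h\mapsto\tilde h$ is linear, and $\tilde h\equiv0$ only if $\omega(h)>\sigma$. Take $h'\in\calp_0$ with $\omega(h'-h)>\sigma$. By \eqref{hk}, $\tilde h$ is the uniform limit of $\rho_k^{-\sigma}h'_k(\rho_k\mu)$ on $\{|\mu|=b\}$, where $\mu=\eta^\nu$. Therefore the coefficient of $\mu^n$ in $\tilde h$ vanishes whenever $v([h']_n)>\sigma-n$. By \eqref{cauchy} this is so for $n>\sigma+dM$. It is also so for $n<0$, because then $[h']_n=[h'-h]_n$.

Thus $\tilde h$ is a polynomial in $\mu$ of degree at most $\sigma+dM$. Hence $\calm_\sigma/\calm_{\sigma+1/\nu}$ is zero for $\sigma<-dM$, and has dimension at most $\sigma+dM+1$ otherwise. Finally, for any real $\sigma\ge0$, multiplication by $\lambda$ injects $\calm/\calm_{\sigma-1}$ into $\calm/\calm_\sigma$. The cokernel is the space in \eqref{count}, whose dimension therefore equals $\dim\calm_{\sigma-1}/\calm_\sigma$. This proves \eqref{count}.

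\step{5} {\it The elements $1,\xi,\dots,\xi^d$ are linearly dependent over $\cc[[\lambda,x]]$.} Let $\beta_1,\dots,\beta_m\in E(\calm)$ be independent over $\cc((c))$. All norms on a finite dimensional space over a complete field are equivalent, so
\[
v\Big(\sum\alpha_l\beta_l\Big)\le\gamma\min_l\ord\alpha_l+C_0\qquad\text{for }\alpha_l\in\cc((c)),
\]
with some $C_0\ge0$. Let the $\alpha_l$ range over polynomials of degree less than $n$. We get an $mn$-dimensional subspace of $E(\calm)$ whose non-zero elements have $v<\sigma:=\gamma n+C_0$. On the other hand $v\ge\sigma$ on $E(\lambda\calm+\calm_\sigma)$. So \eqref{count} gives $mn\le\nu(\gamma n+C_0+dM+1)$ for all $n$, whence $m\le\nu\gamma\le d$.

Thus $E(\calm)$ is a $\cc[[c]]$-submodule of a normed space of dimension at most $d$, and it is bounded by \eqref{cauchy}. It lies in a lattice, and so is generated by $d$ elements $E(h^{(1)}),\dots,E(h^{(d)})$. Since $\ker E=\lambda\calm$, we obtain $\calm=\sum_l\cc[[x]]h^{(l)}+\lambda\calm$. Iterate this and use $\omega\ge n-dM$ on $\lambda^n\calm$. It follows that the $h^{(l)}$ generate $\calm$ over $\cc[[\lambda,x]]$. Any $d+1$ elements of $\calm$ are then dependent.

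\step{6} {\it Convergence.} Take $\tau_0\in W'$ and $n\ge0$ such that $y^n\xi$ is holomorphic at $y=0$. The germ at $(0,\tau_0,0)$ of the map
\[
\varphi:(y,\tau,\theta)\longmapsto(\lambda,x,U,V)=\big(y^\nu,\ y^{\nu(j-i)}\tau^\nu,\ \theta y^n,\ \theta y^n\xi(y,\tau)\big)
\]
has generic rank $3$. A relation $\sum\alpha_l(\lambda,x)\xi^l=0$ from Step 5 gives a non-zero formal series $\sum\alpha_lU^{d-l}V^l$ vanishing on $\varphi$. By Gabrielov's theorem some non-zero convergent series vanishes on $\varphi$. Expanding in $\theta$, we see that each of its homogeneous components in $(U,V)$ does so too. Hence $\xi$ is a root of a non-zero polynomial $Q'\in\calo_i[X]\subset\calo_j[X]$.

The resultant of $Q$ and $Q'$ is holomorphic for small $\lambda$ and $|z_j|<\delta_1$, and it vanishes on an open set. So it is zero, and $Q$ divides $Q'$ over $\Frac\calo_j$. Therefore $Q'(f)=0$, and $f$ is algebraic over $\calo_i$. This contradiction proves the proposition. \qed

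\section{Straightening}\label{STR}

\subsection{Local models}
We keep the notation of section \ref{ALG}. Let $B$ be an analytic algebra with $\calo_0\subset B\subset\calo_l$ for some $l$. Say that an admissible sequence {\sl lifts to $B$} if for every $h\in B$, all small $r$ and all $k\ge k(h,r)$ the function $h(\lambda,\phi_k(\lambda))$ extends holomorphically from $\{|\lambda|=r\}$ to $\Delta_r$.

Subtracting functions of $\lambda$, we can choose generators $\lambda,x_1,\dots,x_m$ of $B$ with $x_n(\lambda,0)\equiv0$. They realize $B$ as the local ring of a germ $Y\subset(\cc^{1+m},0)$ containing the $\lambda$-axis. It is enough to check the lifting property for the $x_n$. Indeed, by the maximum principle their extensions tend to $0$ uniformly. So they define sections $s_k:\Delta_r\to Y$ of the projection $\lambda$ which converge to the axis, and $h\circ s_k$ is the required extension of $h$.

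\begin{lem}\label{integral}
Let $B\subset B'\subset\calo_l$, where the analytic algebra $B'$ is integral over $B$ and is contained in the field $(\Frac B)(f)$. An admissible sequence which lifts to $B$ lifts to $B'$.
\end{lem}

\begin{proof}
For $h\in B'$ write $\beta h=\sum\beta_nf^n$ with $\beta,\beta_n\in B$ and $\beta\ne0$. Near a generic point of the circle $\{|\lambda|=r,\ z=0\}$ the function $\beta$ has no zeroes outside $\{z=0\}$. So $\beta(\lambda,\phi_k)\not\equiv0$ for large $k$, and $h(\lambda,\phi_k)$ extends meromorphically by \eqref{agree}. The extension satisfies a monic equation with holomorphic coefficients, and hence has no poles.
\end{proof}

\begin{lem}\label{regular}
Let $B$ be normal of dimension two. If an admissible sequence lifts to $B$ and $s_k(0)\ne0$ for infinitely many $k$, then $B$ is regular.
\end{lem}

\begin{proof}
Keep only those $k$. By prime avoidance there is $x\in B$ which vanishes on the axis, to first order at its generic point, and vanishes on no component of $\{\lambda=0\}\subset Y$. Then $B$ is finite over $\cc\{\lambda,x\}$. Take $y\in B$ vanishing on the axis and on no other component of $\{x=0\}$. Let $G(\lambda,x,\cdot)$ be the characteristic polynomial of $y$ over $\cc\{\lambda,x\}$. For generic $\lambda$, zero is a simple root of $G(\lambda,0,\cdot)$. Hence $G$ is the minimal polynomial of $y$, the ring $B$ is the normalization of $\cc\{\lambda,x\}[y]$, and
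\[
G(\lambda,0,0)=0,\qquad G_y(\lambda,0,0)=\lambda^n\cdot\text{unit}
\]
for some $n\ge0$.

Work on a small disk $\bar\Delta_r$. The functions $x\circ s_k$ and $y\circ s_k$ tend to $0$, and $x(s_k(0))\neq0$. Let $S_k\to\lambda^n$ be the monic polynomial having the same zeroes as $G_y\circ s_k$. Let $\bar x_k,\bar y_k\to0$ be the remainders of $x\circ s_k$, $y\circ s_k$ modulo $\lambda S_k^2$. The triples $(S_k,\bar x_k,\bar y_k)$ satisfy
\begin{equation}\label{drinfeld}
G(\lambda,\bar x,\bar y)\equiv0\pmod{\lambda S^2},\qquad G_y(\lambda,\bar x,\bar y)\equiv0\pmod S.
\end{equation}
These are finitely many analytic equations on the coefficients of a monic polynomial $S$ of degree $n$ and of polynomials $\bar x,\bar y$ of degree at most $2n$. They have solutions with $\bar x(0)\neq0$ arbitrarily close to $(\lambda^n,0,0)$. So there is a holomorphic curve of solutions $(S_t,\bar x_t,\bar y_t)$, equal to $(\lambda^n,0,0)$ at $t=0$, with $\bar x_t(0)\not\equiv0$.

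In $\cc\{\lambda,t\}$ we then have $G(\lambda,\bar x,\bar y)=\lambda S^2w$ and $G_y(\lambda,\bar x,\bar y)=Su$, where $w(0,0)=0$ and $u(0,0)\ne0$. By Taylor's formula
\[
G(\lambda,\bar x,\bar y+\lambda S\eta)=\lambda S^2\big(w+u\eta+\lambda\eta^2H(\lambda,t,\eta)\big)
\]
with $H$ holomorphic. The implicit function theorem gives $\eta(\lambda,t)$ annihilating the bracket. We obtain a homomorphism $\cc\{\lambda,x\}[y]\to\cc\{\lambda,t\}$ fixing $\lambda$. It is finite because $\bar x_t(0)\not\equiv0$, and hence injective. It extends to a finite inclusion $B\subset\cc\{\lambda,t\}$.

As $B$ is normal, the trace divided by the degree is a $B$-linear retraction $\cc\{\lambda,t\}\to B$. Modulo $\lambda$ it exhibits $B/\lambda B$ as a subring and a direct summand of $\cc\{t\}$. Such a subring is normal. Indeed, an integral fraction $\beta/\beta'$ of its elements equals some $h\in\cc\{t\}$, and one applies the retraction to $\beta=\beta'h$. So $B/\lambda B$ is a discrete valuation ring, and $B$ is regular.
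\end{proof}

\begin{prop}\label{local}
There is a regular two-dimensional algebra $B=\cc\{\lambda,t_a\}$, with $\calo_0\subset B\subset\calo_l$ for some $l$ and $t_a(\lambda,0)\equiv0$, such that $f\in\Frac B$ and every admissible sequence lifts to $B$.
\end{prop}

\begin{proof}
Call a {\sl model} a normal two-dimensional analytic algebra $B$ with $\calo_0\subset B\subset\calo_l$ for some $l$, such that $f\in\Frac B$ and every admissible sequence lifts to $B$.

Models exist. By Proposition \ref{descent}, for every admissible sequence the functions $\phi_k/\lambda^j$ are eventually holomorphic, so the sequence lifts to $\calo_j$. The integral closure of $\calo_j$ in $(\Frac\calo_j)(f)$ is a normal analytic algebra, finite over $\calo_j$. It lies in the normal ring $\calo_L$, and by Lemma \ref{integral} it is a model.

For a model $B$ let $n(B)$ be the largest order of a pole at $0$ of the functions $\frac{\partial h}{\partial z}(\lambda,0)$, $h\in B$. Then $0\le n(B)\le N$. Indeed, along the test sequence the quotients
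\[
\big(h(\lambda,\phi_k)-h(\lambda,0)\big)/\phi_k
\]
extend to $\Delta_r$ with at most $N$ poles, and they converge to $\frac{\partial h}{\partial z}(\lambda,0)$ on $\{|\lambda|=r\}$. As in Step 1 of Proposition \ref{linear}, the limit has at most $N$ poles.

Take a model $B$ with the largest $n(B)$, and suppose that it is not regular. By Lemma \ref{regular}, every admissible sequence has $s_k(0)=0$ for large $k$. Hence every admissible sequence lifts to the analytic subalgebra $B_1\subset\calo_{l+1}$ generated by $\lambda,x_1/\lambda,\dots,x_m/\lambda$. This algebra contains $B$. It is two-dimensional, being the local ring of a branch of the blow-up of $Y$ at the origin. Its normalization $B_2\subset\calo_{l+1}$ is a model by Lemma \ref{integral}. If $h\in B$, then $(h-h(\lambda,0))/\lambda\in B_1$, so $n(B_2)>n(B)$. This is a contradiction.

So $B$ is regular. The ideal of the axis is then generated by one element $t_a$, and $B=\cc\{\lambda,t_a\}$.
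\end{proof}

\subsection{Proof of Theorem \ref{main}}
Return to the original coordinate $\lambda$. For $a\in\Sigma$, Proposition \ref{local} gives $z=\Phi_a(\lambda,t_a)$ with $\Phi_a$ holomorphic near $(a,0)$ and $\Phi_a(\lambda,0)=0$. Differentiating in $z$, we see that $\partial_{t}\Phi_a(\lambda,0)\not\equiv0$. So on the closure of a small disk $U_a$ around $a$
\[
\partial_t\Phi_a(\lambda,0)=(\lambda-a)^{e_a}u_a(\lambda),
\]
where $u_a$ has no zeroes. The proposition also gives the following two facts.

\smallskip
(A) The function $f(\lambda,\Phi_a(\lambda,t))$ extends meromorphically to a neighborhood of $(a,0)$.

(B) For every admissible sequence and large $k$ one has $\phi_k=\Phi_a(\lambda,\psi_{k,a})$ on a fixed disk around $a$, where the $\psi_{k,a}$ are holomorphic and tend to $0$.

\step{1} {\it Construction of $\Phi$.} Set $P_0=\prod_a(\lambda-a)^{e_a}$ and $e=\deg P_0$. For small $t\in\cc$ consider the system
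\begin{equation}\label{glue}
\Phi_a(\lambda,T_a(\lambda))=tP_0(\lambda)+p(\lambda)\quad\text{on }U_a,\qquad a\in\Sigma.
\end{equation}
The unknowns are a polynomial $p$ of degree less than $e$ and functions $T_a\in H^\infty(U_a)$. The linearization at zero,
\[
(p,(T_a))\longmapsto\big((\lambda-a)^{e_a}u_aT_a-p\big)_{a\in\Sigma},
\]
is an isomorphism onto $\prod_aH^\infty(U_a)$ by Hermite interpolation. The implicit function theorem gives a solution $p_t$, $T_a(\lambda,t)$, holomorphic in $t$, with
\[
p_t=O(t^2),\qquad T_a(\lambda,t)=t\,\frac{P_0}{(\lambda-a)^{e_a}u_a}+O(t^2).
\]
Put $P_t=P_0+p_t/t$ and $\Phi=tP_t$. By \eqref{glue}, near $(a,0)$ the function $\Phi$ is obtained from $\Phi_a$ by the invertible change of coordinates $(\lambda,t)\mapsto(\lambda,T_a(\lambda,t))$. So (A) and (B) hold with $\Phi$ in place of $\Phi_a$.

\step{2} {\it Properties {\rm (i)} and {\rm (ii)}.} The function $f(\lambda,\Phi(\lambda,t))$ is meromorphic on $\an\times\Delta_\delta$ for small $\delta$. By section \ref{PINCH} and (A) it is also meromorphic near $\bar\Delta\times\{0\}$. Decreasing $\delta$, we get (i). The map in (ii) is holomorphic, and its differential at $0$ is multiplication by $P_0$. This operator is injective and has closed range of codimension $e$. So (ii) holds for small $\delta$.

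\step{3} {\it Property {\rm (iii)}.} It is enough to show that every admissible sequence eventually lies in $\cala$. Outside small disks around the points of $\Sigma$ the function $\partial_t\Phi(\lambda,0)=P_0$ is bounded away from zero. There the equation $\Phi(\lambda,\psi)=\phi_k$ has a unique small solution, which is holomorphic and tends to $0$ uniformly. By uniqueness it matches the solutions given by (B). We get $\psi_k\to0$ in $H^\infty(\Delta_{1+\eps})$ with
\begin{equation}\label{factor}
\phi_k(\lambda)=\psi_k(\lambda)\,P_{\psi_k(\lambda)}(\lambda),
\end{equation}
as required. The second factor in \eqref{factor} converges to $P_0$. So for large $k$ it has $e_a$ zeroes near each $a$. Applied to the test sequence this gives $e\le N$. \qed

\subsection{Proofs of the corollaries}
We may again take $\phi_0=0$, but $f$ is now the original function.

\begin{proof}[Proof of Corollary \ref{smooth}]
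a) The polar divisor of $F$ is given by a holomorphic function $H$ with $H(\lambda,0)\not\equiv0$. By Rouch\'e's theorem the number of zeroes of $H(\lambda,\psi(\lambda))$ in $\Delta$ is bounded for small $\psi$. So a neighborhood of $\phi_0$ in $\cala$ lies in some $\calz_{M'}(f)$. The opposite inclusion is (iii).

b) Suppose that the polar set of $F$ contains a point $(a,0)$; necessarily $|a|\le1-\eps$. The graph of every small $\psi$ meets the polar set near $(a,0)$. If $F(\lambda,\psi)$ is holomorphic, this can happen only at a point of indeterminacy of $F$. Such points are isolated, so $\psi(a)=0$. Hence after replacing $\Phi(\lambda,t)$ by $\Phi(\lambda,(\lambda-a)t)$ and decreasing $\delta$, the properties (i), (ii), and (iii) for $M'=0$ still hold, with $e+1$ in place of $e$.

The count of zeroes after \eqref{factor} shows that the degree of $\partial_t\Phi(\lambda,0)$ never exceeds $N$, so the process stops. At the end $F$ is holomorphic for small $t$, and $\calz_0(f)$ coincides near $\phi_0$ with the corresponding manifold.
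\end{proof}

\begin{proof}[Proof of Corollary \ref{pinch}]
Write $P_t=P_0+tP'(\lambda,t)$ and substitute $t=P_0\tau$. Then $\Phi=P_0^2w$, where $w=\tau+\tau^2P'(\lambda,P_0\tau)$. This equation defines a holomorphic function $\tau(\lambda,w)$ on some $\Delta_{1+\eps}\times\Delta_c$, and $f(\lambda,P_0^2w)=F(\lambda,P_0\tau)$. The assertion on zeroes follows from \eqref{factor}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{genpos}]
a) Here we use the original coordinate $z$. The function $f(\lambda,u\phi_0(\lambda)+w)$ is meromorphic on $\an\times\Omega$, where $\Omega=\{(u,w)\in\cc^2:\|u\phi_0+w\|<1\}$ is a convex domain. By (i) it extends over $\Delta_{1+\eps}$ for $(u,w)$ near $(1,0)$. By the classical theorem of Levi, see \cite{Si}, it extends to $\Delta_{1+\eps}\times\Omega$. Now set $u=0$.

c) Let $o=(a,0)$. If $P_t(a)\equiv0$ in $t$, then all curves of $\cala$ pass through $o$. So under the assumption of (c) we have $P_t(a)\not\equiv0$, and the map $\pi(\lambda,t)=(\lambda,\Phi(\lambda,t))$ is finite at $(a,0)$. The meromorphic germ $F$ is therefore algebraic over the local ring at $o$.

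b) Take a zero $a$ of $P_0$ and $o=(a,0)$. If $P_t(a)\equiv0$ there is nothing to prove. Otherwise $\pi$ is finite at $(a,0)$. Its critical curve $\{\partial_t\Phi=0\}$ passes through $(a,0)$ and has no vertical component. Let $\Gamma$ be the image of this curve.

Since $\partial_t\Phi(\lambda,\psi_k(\lambda))\to P_0$, the graph of $\psi_k$ meets the critical curve over some $\lambda_k\to a$. If $\lambda_k=a$ and $k$ is large, then $\psi_k(a)=0$ and $o\in C_k$. If $\lambda_k\neq a$, then near the point of intersection the critical curve is a graph $t=\chi(\lambda)$. As $\partial_t\Phi$ vanishes at this point, the functions $\Phi(\lambda,\chi(\lambda))$ and $\Phi(\lambda,\psi_k(\lambda))$ have the same value and the same derivative at $\lambda_k$. So $C_k$ is tangent to $\Gamma$.
\end{proof}

\section{Examples}\label{EXMP}

\subsection{Curves with an envelope}

\begin{exmp}\label{envelope}
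Let $N\ge1$ and $0<4\kappa<(1-\eps)^{2N}$. The function
\[
f(\lambda,z)=\frac{\lambda^N}{2\kappa}\Big(1-\sqrt{1-4\kappa z\lambda^{-2N}}\Big)
\]
is holomorphic on $R$. It is the small root $t$ of the equation $z=t(\lambda^N-\kappa t)$. For $0\neq t_k\to0$ the functions $\phi_k=t_k(\lambda^N-\kappa t_k)$ form a test sequence of order $N$. On $C_k\cap R$ we have $f\equiv t_k$ for large $k$, so $M=0$.

The function $f$ branches along the envelope $\Gamma=\{4\kappa z=\lambda^{2N}\}$ of these curves. Therefore it extends to no domain $\{|z|<c|\lambda|^l\}$ with $l<2N$, and Corollary \ref{pinch} is sharp. The coefficient of $z^n$ in $f$ has a pole of order $(2n-1)N$. If the $t_k$ are distinct, then no three of the $C_k$ have a common point. So this condition, which is discussed in \cite[\S4.3]{Iv}, does not exclude pinches, even for straight lines.
\end{exmp}

\subsection{Proof of Theorem \ref{sharp}}
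We may assume that $\phi_0=0$ and that the number $n_k$ of zeroes of $\phi_k$ in $\bar\Delta_\rho$ tends to infinity. Put $r=1-\eps$. We construct inductively members $\psi_1,\psi_2,\dots$ of the sequence, radii $\rho<r_n<r<t_n$, and functions $F_n$ holomorphic on $\{r_n<|\lambda|<1+\eps\}\times\cc$, such that $zF_n$ extends holomorphically along $\psi_1,\dots,\psi_n$. Start with $F_0=0$, $t_0=1$ and any $r_0\in(\rho,r)$. Write
\[
\Pi_n=\prod_{i\le n}(z-\psi_i(\lambda)),\qquad K_n=\{t_n\le|\lambda|<1+\eps,\ |z|\le n\}.
\]

\step{1} Choose $r<t_{n+1}<t'<(r+t_n)/2$ so that $\Pi_n(\cdot,0)$ has no zeroes on $\{|\lambda|=t_{n+1}\}$. For large $m$ the function $F'=F_n+(t'/\lambda)^m\Pi_n$ satisfies
\[
|F'-F_n|\le2^{-n}\ \text{ on }K_n,\qquad |F'(\lambda,0)|\ge n\ \text{ for }|\lambda|=t_{n+1}.
\]

\step{2} Choose $r_n<s<r_{n+1}<r$ so that $\Pi_n(\cdot,0)$ has no zeroes in the annulus $V=\{s\le|\lambda|\le r_{n+1}\}$. For large $k$ write $\Pi_n(\lambda,\phi_k)=\pi_kw_k$, where $\pi_k$ is a monic polynomial with roots in $\Delta_s$ and $w_k$ has no zeroes in $\bar\Delta_{r_{n+1}}$. Both factors converge as $k\to\infty$, and the functions $G_k=F'(\lambda,\phi_k)/w_k$ are uniformly bounded on $V$.

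Let $B_k$ be the Blaschke product of the disk $\Delta_{r_{n+1}}$ formed with the zeroes of $\phi_k$ in $\bar\Delta_\rho$. Then $|B_k|\le\theta^{n_k}$ on $\{|\lambda|=s\}$ for some $\theta<1$, and $|B_k|\ge1$ for $|\lambda|\ge r_{n+1}$. Let $E_k$ be the negative part of the Laurent series of $B_kG_k$ in $V$. Cauchy's formula on $\{|\lambda|=s\}$ gives $E_k=O(\theta^{n_k})$ for $|\lambda|\ge r_{n+1}$. Set
\[
F_{n+1}=F'-\frac{E_k}{B_k\pi_k}\,\Pi_n,\qquad\psi_{n+1}=\phi_k,
\]
with $k$ larger than the previous indices and so large that $|F_{n+1}-F'|\le2^{-n}$ on $K_{n+1}$. On the graphs of $\psi_1,\dots,\psi_n$ nothing has changed. On the graph of $\phi_k$ we have
\[
zF_{n+1}=\frac{\phi_k}{B_k}\,w_k\,(B_kG_k-E_k),
\]
and this is holomorphic in $\Delta_{r_{n+1}}$. The induction step is complete.

\step{3} Since $t_n$ decreases to $r$, the $F_n$ converge to a holomorphic function $F$ on $\an\times\cc$. The function $f=zF$ coincides with $zF_n$ on the graph of $\psi_n$, so $\psi_n\in\calz_0(f)$ for all $n$. Moreover
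\[
\Big|\frac{\partial f}{\partial z}(\lambda,0)\Big|=|F(\lambda,0)|\ge n-3\qquad\text{for }|\lambda|=t_{n+1}.
\]
If $f$ extended meromorphically across a point $(a,0)$ with $|a|=r$, then $F(\cdot,0)$ would be meromorphic near $a$. It would then be bounded near some point of the circle $\{|\lambda|=r\}$, which is impossible. \qed

\end{document}
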